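# Iterating the bootstrap when there are more categories than observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what is gained by iterating bootstrap bias correction an unbounded number of times, when the entropy of a distribution on $S$ points is estimated from $n$ observations. Using $m$ levels multiplies the effective sample size by $\log\log m$. With the best choice of $m$, the iterated bootstrap is uniformly consistent if and only if $S=o(n\log\log n)$, and we find the exact limit of its maximum risk on this boundary. Thus it passes the barrier $S=o(n)$ that stops every fixed number of iterations, but it never reaches the minimax boundary $S=o(n\log n)$. A different method, which uses one nested sequence of $O(\log n)$ weighted resamples, does reach that boundary.

**Keywords:** Bernstein operator; Bias correction; Entropy; Iterated bootstrap; Minimax rate; Total positivity.

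## 1 Introduction

Iteration of the bootstrap goes back to Efron (1983) and Hall and Martin (1988). For a smooth function of a mean, each new level removes a factor $n^{-1}$ from the bias. Chang and Hall (2015) observed that the correction is linear in the values computed at the successive levels, so that one second-level resample for each first-level resample is enough. The tree of nested simulations can therefore be replaced by single paths. We apply that idea to paths whose length diverges, and to functionals that are not smooth.

The standard test case is entropy. The plug-in, Miller–Madow and jackknife estimators are not uniformly consistent unless $S=o(n)$ (Paninski, 2003). Yet consistent estimation is possible when $S=o(n\log n)$ (Valiant and Valiant, 2011), and in that range the minimax root mean squared error is of order
$$
S/(n\log n)+n^{-1/2}\log S \tag{1}
$$
(Jiao et al., 2015; Wu and Yang, 2016). This raises three questions:

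1. Can the iterated bootstrap be consistent when $S/n\to\infty$?
2. Does some number of iterations attain (1)?
3. If not, does another general-purpose resampling method?

We show that the answers are yes, no and yes, the last for $S\ge n^{1/2+\epsilon}$.

The closest work is that of Jiao and Han (2020). They showed that no fixed number of iterations improves the order of the worst-case bias for entropy. They also showed that iterating infinitely often, with $n$ fixed, leads to Lagrange interpolation, for which bias and variance can diverge. These results leave open what happens between the two extremes. Koltchinskii (2022) and Schäfer (2024) gave finite-sample theory for iterated corrections, but for smooth functionals.

Our analysis uses the eigenfunctions of the Bernstein operator, which is the transition operator of a single path. Its eigenvalues, and the oscillation of its eigenfunctions, were described by Cooper and Waldron (2000). We add a quantitative link between each eigenvalue and the zeros of its eigenfunction, and a positivity property that gives control uniformly in $m$. The latter is obtained by comparing recurrences, in the manner of Askey (1971).

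## 2 Model and methodology for the iterated bootstrap

### 2.1 Model

Let $\mathcal X=\{X_1,\ldots,X_n\}$, where $n\ge2$, be a random sample from $P=(p_1,\ldots,p_S)$. We wish to estimate
$$
H(P)=\sum_{i=1}^S f(p_i),\qquad f(p)=-p\log p .
$$
The maximum risk of an estimator is $R(\hat H)=\sup_P[E\{\hat H-H(P)\}^2]^{1/2}$. Throughout, $C$ denotes an absolute constant, which may change from line to line.

### 2.2 Bias correction

Let $P^{(1)}$ be the empirical distribution of $\mathcal X$, and let $P^{(k+1)}$ be the empirical distribution of a single resample of size $n$ from $P^{(k)}$. The $m$-level estimator is
$$
\hat H_m=E(Z_m\mid\mathcal X),\qquad Z_m=\sum_{k=1}^m(-1)^{k-1}\binom mk H(P^{(k)}). \tag{2}
$$
The cases $m=1,2,3$ give the plug-in, bootstrap and double-bootstrap estimators.

Each coordinate of the path $P^{(1)},P^{(2)},\ldots$ is a Markov chain with transition operator
$$
Tg(p)=\sum_{i=0}^n g(i/n)\binom ni p^i(1-p)^{n-i}.
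$$
Put $g_m=\sum_{k=0}^{m-1}(I-T)^kf$ and $e_m=(I-T)^mf$. Then $Tg_m=f-e_m$, and
$$
\hat H_m=\sum_i g_m(P_i^{(1)}),\qquad E(\hat H_m)-H(P)=-\sum_i e_m(p_i). \tag{3}
$$

### 2.3 Bootstrap algorithms

The estimator $\hat H_m$ can be computed exactly from (3), by $m-1$ multiplications of a vector by an $(n+1)\times(n+1)$ matrix. Its Monte Carlo version, $\tilde H_m$, is the average of $Z_m$ over $B$ paths that are independent given $\mathcal X$. When $m=3$ this is the estimator of Chang and Hall (2015).

### 2.4 Main conclusions in section 5.1

The bias of $\hat H_m$ is governed by the effective sample size $n\log\log m$, for $m$ up to $e^n$. The variance is negligible when $m\le n^{1/4}$, but the risk explodes once $\log m\ge(\log n)^{1+\delta}$. The largest usable gain is therefore $\log\log n$.

## 3 Model and methodology for a weighted bootstrap

### 3.1 Model

We now allow any functional of the form
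$$
F(P)=\sum_a\varphi_a\{P(A_a)\}, \tag{4}
$$
where the sum is finite, the functions $\varphi_a$ are continuous on $[0,1]$, and the events $A_a$ may overlap. Writing $\delta_i$ for the point mass at $i$, we assume that
$$
|F\{(1-\eta)P+\eta\delta_i\}-F(P)|\le D\eta\log(e/\eta) \tag{5}
$$
for all $P$, $i$ and $0<\eta\le1$. Entropy satisfies (5) with $D=1+\log S$, and the $L_1$ distance from a given distribution satisfies it with $D=2$. The algorithm only evaluates $F$, and does not need the representation (4).

### 3.2 Bootstrap algorithm

Take an integer $L\ge2$, and put $J=8L$, $s_j=1+j/J$ and $t_j=n/(2s_j)$ for $1\le j\le J$. For $0\le i\le7$, define
$$
\Lambda_i(s)=\prod_{iL<j\le(i+1)L}(1-s/s_j)^{-1},\qquad 
W(s)=\Lambda_0(s)\prod_{i=1}^7\frac{\Lambda_i(s)-1}{s\Lambda_i'(0)} .
$$
Let $c_j$ be the residue of $-W(s)/s$ at $s_j$. These numbers depend only on $L$.

Independently of the data, draw standard exponential variables $\xi_1,\xi_2,\ldots$ and a unit-rate Poisson process $M(t)$. Let $M_j$ be $M(t_j)$ truncated to $[1,n]$, and put
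$$
P_j^\dagger=\frac{\sum_{i\le M_j}\xi_i\delta_{X_i}}{\sum_{i\le M_j}\xi_i},\qquad 
\hat F=\sum_{j=1}^Jc_jF(P_j^\dagger). \tag{6}
$$
As in (2), the estimator is linear in values along one path, each level being a single subsample of its predecessor.

The weights $\xi_i$ are those of the Bayesian bootstrap (Rubin, 1981). The combination of sample sizes is a generalized jackknife (Schucany et al., 1971), smoothed in the manner of de la Vallée Poussin means.

### 3.3 Main conclusions in section 5.2

When $L$ is a small multiple of $\log n$, the bias of $\hat F$ obeys the usual bound for a plug-in estimator based on $n\log n$ observations.

## 4 Numerical properties

The figures here are values of the limiting formulae, not simulation results. Define
$$
E_1(y)=\int_1^\infty t^{-1}e^{-yt}\,dt,\qquad \psi(y)=yE_1(y).
$$
The function $\psi$ is largest at the solution $y_*\approx0.4348$ of $E_1(y)=e^{-y}$, and $\psi(y_*)\approx0.2815$. Put
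$$
\beta(\kappa)=\begin{cases}\psi(y_*)\,\kappa,&0\le\kappa\le1/y_*,\\ E_1(1/\kappa),&1/y_*<\kappa\le\infty.\end{cases}
$$
By Theorem 3 below, the best iterated bootstrap needs about $0.2815\,S/(\varepsilon\log\log S)$ observations to achieve a fixed risk $\varepsilon\le0.64$, as $S\to\infty$. The gain accrues slowly, since $\log\log m$ equals $1.53$, $2.22$ and $2.91$ at $m=10^2$, $10^4$ and $10^8$.

## 5 Theoretical properties

### 5.1 The iterated bootstrap

**Theorem 1.** *Let $\tau=\log\min(n,\log m)$. As $m,n\to\infty$, with no restriction on their relative sizes,*
$$
\sup_{0<p\le1}\big|p^{-1}e_m(p)-E_1(n\tau p)\big|\to0 .
$$
*Consequently, uniformly in $S$ and $P$,*
$$
E(\hat H_m)-H(P)=-\sum_ip_iE_1(n\tau p_i)+o(1).
$$

For comparison, the estimator of Zhang (2012), computed from $N$ observations, has bias close to $-\sum_ip_iE_1(Np_i)$. In this sense $n\tau$ is an effective sample size.

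**Theorem 2.** *(a) For all $m,n,B,S$ and $P$,*
$$
\operatorname{var}(\hat H_m)\le \frac{Cm^2(\log n)^2}{n},\qquad 
E(\tilde H_m-\hat H_m)^2\le\frac{Cm4^m(\log n)^2}{nB}.
$$
*(b) If $S\ge3$ and $\log m\ge(\log n)^{1+\delta}$ for a fixed $\delta>0$, then $R(\hat H_m)$ diverges faster than every power of $n$.*

The next theorem answers questions 1 and 2.

**Theorem 3.** *(a) If $n\to\infty$ and $S/(n\log\log n)\to\kappa\in[0,\infty]$, then*
$$
\inf_{m\ge1}R(\hat H_m)\to\beta(\kappa),
$$
*and $m=\lfloor n^{1/4}\rfloor$ attains this limit. In particular, some sequence $m=m(n)$ gives a uniformly consistent estimator in mean square if and only if $S=o(n\log\log n)$.*

*(b) If $m=\lfloor\frac12\log n\rfloor$ and $S/(n\log\log\log n)\to\kappa\in[0,\infty]$, then $R(\tilde H_m)\to\beta(\kappa)$ for every $B\ge1$.*

By part (b), even one simulated path passes the barrier $S=o(n)$.

### 5.2 The weighted bootstrap

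Let $\Omega_N(\varphi,p)$ be the infimum of $\alpha+\gamma p/N$ over all $\alpha,\gamma\ge0$ such that, for some $c$,
$$
|\varphi(q)-\varphi(p)-c(q-p)|\le\alpha+\gamma(q-p)^2\qquad(0\le q\le1). \tag{7}
$$
This bounds the bias of the plug-in estimator of $\varphi(p)$ based on $N$ observations. It is at most $1/N$ when $\varphi=f$, because $0\le q\log(q/p)-q+p\le(q-p)^2/p$. It is at most $(p/N)^{1/2}$ when $\varphi$ has Lipschitz constant 1.

**Theorem 4.** *Assume (4) and (5), fix $\epsilon\in(0,\frac12)$, and suppose that $L=\lfloor\epsilon(\log n)/40\rfloor\ge2$. Then, for every $P$,*
$$
[E\{\hat F-F(P)\}^2]^{1/2}\le C_\epsilon\Big[\sum_a\Omega_{n\log n}\{\varphi_a,P(A_a)\}+Dn^{\epsilon-1/2}\Big],
$$
*where $C_\epsilon$ depends only on $\epsilon$.*

For entropy this has the minimax order (1) whenever $n^{1/2+2\epsilon}\le S\le n\log n$, which answers question 3. The same algorithm has bias of order $S/(n\log n)$ for the mutual information of a table with $S$ cells, and of order $\{S/(n\log n)\}^{1/2}$ for $L_1$ distance.

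These rates were already attainable by other means; see also Jiao et al. (2018). Unified estimators exist for symmetric functionals (Acharya et al., 2017) and for additive functionals with known summands (Hao and Orlitsky, 2020). What Theorem 4 adds is that $O(\log n)$ evaluations of $F$ on resamples suffice, without symmetry and without knowledge of the summands.

## 6 Conclusion and discussion

Optimal iteration of the conventional bootstrap enlarges the sample by the factor $\log\log n$, rather than $\log n$. The reason is that resamples of size $n$ evaluate $f$ only at multiples of $1/n$, so the eigenfunctions of $T$ cannot oscillate faster than that grid. Continuous weights remove this restriction.

Theorem 3 concerns deterministic $m$, and does not give the rate at which the risk vanishes when $\kappa=0$. The constants in Theorem 4 have not been optimized, and we make no claim about its performance at moderate sample sizes.

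# Supplementary material

## A Spectral properties of a single path

Put $w(p)=p(1-p)$, and let $\mathcal P_j$ be the space of polynomials of degree at most $j$ that vanish at 0 and 1. For $2\le j\le n$, the operator $T$ maps $\mathcal P_j$ to itself and multiplies the coefficient of $p^j$ by
$$
\lambda_j=\prod_{k=1}^{j-1}(1-k/n).
$$
These numbers decrease strictly. Hence there is $v_j\in\mathcal P_j$, of degree $j$, with $Tv_j=\lambda_jv_j$.

**Lemma 1.** *The $v_j$ can be normalized so that*
$$
v_j(p)=p\,\Pi_j(np),\qquad \Pi_j(x)=\prod_{k=1}^{j-1}(1-x/x_{jk}),\qquad k\le x_{jk}\le n .
$$
*Moreover, for constants $\rho_j>0$,*
$$
f=\sum_{j=2}^n\rho_jv_j+v_*h, \tag{A1}
$$
*where $v_*(p)=p\,\Pi_*(np)$,*
$$
\Pi_*(x)=\prod_{k=1}^n(1-x/k),\qquad h(p)=\int_0^\infty\frac{ds}{(p+s)\prod_{k=1}^n(1+ns/k)} .
$$

*Proof.* Identify $\mathcal P_n$ with $\mathbb R^{n-1}$ by evaluation at $1/n,\ldots,(n-1)/n$. Up to positive row and column factors, the matrix of $T$ has entries $\{i/(n-i)\}^k$. It is thus a Vandermonde matrix with increasing positive nodes, and all its minors are positive.

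The Gantmacher–Krein theorem states that, for a matrix with positive minors, the eigenvector of the $r$th largest eigenvalue has exactly $r-1$ sign changes (Pinkus, 2010, Chap. 5). So $v_j$ changes sign $j-2$ times on the interior grid. This gives $j-2$ zeros in $(0,1)$, the $k$th of which exceeds $k/n$. The remaining two zeros are 0 and 1, which proves the first assertion.

Next,
$$
\frac{f(p)}{w(p)}=\int_0^\infty\frac{ds}{(1+s)(p+s)} . \tag{A2}
$$
Given $z_1,\ldots,z_r\in(0,1)$, put $V(p)=w(p)\prod_k(z_k-p)$. The polynomial $\prod_k(z_k+s)-\prod_k(z_k-p)$ is divisible by $p+s$. Therefore
$$
f(p)-V(p)\int_0^\infty\frac{ds}{(1+s)(p+s)\prod_k(z_k+s)}\ \in\ \mathcal P_{r+1}. \tag{A3}
$$
Taking $r=n-1$ and $z_k=k/n$ gives (A1), apart from the signs of the $\rho_j$.

Let $\mu$ be the left eigenvector for $\lambda_j$, viewed as a linear functional on the interior grid. It annihilates $v_*h$ and all $v_l$ with $l\ne j$, so $\rho_j=\mu(f)/\mu(v_j)$. Applied to the transpose, the Gantmacher–Krein theorem shows that $\mu$ has $j-2$ sign changes.

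Choose $z_1,\ldots,z_{j-2}$ off the grid, at these changes. After changing the sign of $\mu$ if necessary, the products $\mu_iV(i/n)$ are nonnegative and not all zero. Thus $\mu(V)>0$, and $\mu(f)>0$ by (A3). The leading coefficients of $V$ and $v_j$ have the same sign, and $\mu$ annihilates $\mathcal P_{j-1}$. Hence $\mu(v_j)>0$ too. ∎

Put $u_j=-\log\lambda_j$ and $\sigma_j=\sum_kx_{jk}^{-1}$. Note that $u_j\le n$, since $n!/n^n\ge e^{-n}$.

**Lemma 2.** *(a) $1-\lambda_j\le\sigma_j\le\min\{1+\log n,\ 4+\log(1+u_j)\}$.*

*(b) For each $\delta\in(0,1)$ there is $u(\delta)$, not depending on $n$ or $j$, such that $\sigma_j\ge(1-\delta)\log u_j$ whenever $u_j\ge u(\delta)$.*

*Proof.* Omit the subscript $j$, and write $\Pi(x)=\sum_k(-1)^ka_kx^k$, where $0\le a_k\le\sigma^k/k!$. Expanding $v=\lambda T^{-1}v$ by the factorial moments of the binomial distribution gives the polynomial identity
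$$
\Pi(x)=\lambda\sum_k(-1)^ka_k\prod_{i=1}^k\frac{x-i}{1-i/n}. \tag{A4}
$$
At $x=1$ it reads $\prod_k(1-x_k^{-1})=\lambda$, whence $1-\lambda\le\sigma$. Also $\sigma\le1+\log n$, because $x_k\ge k$.

At $x=0$ all terms in (A4) are nonnegative, and so $a_k\le e^u/k!$. With $X=1+u$, it follows that
$$
\sum_k\log(1+X/x_k)=\log\Pi(-X)\le u+X\le2X .
$$
For $k>X$ the summand is at least $(\log2)X/x_k$. Those indices therefore contribute less than 3 to $\sigma$. The others contribute at most $1+\log X$. This proves (a).

Now let $x\le n$ be a positive integer. The product in (A4) lies in $[0,x^k]$, so
$$
|\Pi(x)|\le e^{-u+\sigma x}.
$$
Suppose that $\Pi$ has no zero in $(x-\frac12,x+\frac12)$. At most $2x\sigma$ zeros are smaller than $2x$, and for each of them $|1-x/x_k|\ge1/(4x)$. For the other zeros, $1-x/x_k\ge e^{-2x/x_k}$. Hence $|\Pi(x)|\ge(4ex)^{-2x\sigma}$, and consequently
$$
u\le x\sigma\{3+2\log(4x)\}.
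$$
By (a), this is impossible if $u$ is large and $x\le K=u^{1-\delta/2}$. Each of these disjoint intervals therefore contains a zero, and $\sigma\ge\sum_{x\le K}(x+1)^{-1}\ge\log K-1$. This proves (b). ∎

Write $1-2p=\cos\theta$, and let $U_l=\sin\{(l+1)\theta\}/\sin\theta$ be the Chebyshev polynomials of the second kind. They are monic in $y=2(1-2p)$.

**Lemma 3.** *If $\chi$ is a polynomial with $0\le\chi\le1$ on $[0,1]$, then*
$$
\chi(T)f=w\sum_{l\ge0}b_lU_l,\qquad 0\le b_l\le\frac4{(l+1)(l+2)}. \tag{A5}
$$
*In particular, $\chi(T)f$ varies by at most $Cn^{-1}\log n$ over any interval of length $1/n$.*

*Proof.* Call a function *positive* if it is a combination of the $U_l$ with nonnegative, summable coefficients. The coefficients are unique, since multiplication by $\sin\theta$ gives a sine series. The product $U_kU_l$ is a sum of $\min(k,l)+1$ of the $U_r$. So the product of a positive polynomial and a positive function is positive.

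*Step 1: Hahn polynomials.* Put $N=n-2$, and let $Y$ be binomial $(N,p)$. For any $\phi$,
$$
T(w\phi)=(1-n^{-1})\,w\,E\phi\{(Y+1)/n\}.
$$
For $0\le l\le N$, consider the Hahn polynomial $Q_l(x)={}_3F_2(-l,l+2,-x;\frac32,-N;1)$. Taking factorial moments gives
$$
EQ_l(Y)={}_2F_1(-l,l+2;\tfrac32;p)=U_l/(l+1).
$$
The recurrence for these polynomials (Koekoek et al., 2010, §9.5) is
$$
\Big(\frac N2-x\Big)Q_l=\frac{(l+2)(N-l)}{4(l+1)}\,Q_{l+1}+\frac{l(N+l+2)}{4(l+1)}\,Q_{l-1}.
$$
When $l=N$ it holds at $x=0,\ldots,N$, with the first term on the right omitted.

It follows that $Q_l(np-1)$ is a positive multiple of $q_l$, where $q_0=1$, $q_1=y$ and
$$
q_{l+1}=yq_l-d_lq_{l-1},\qquad d_l=\frac{(n-1-l)(n+l)}{n^2}\in[0,1]\qquad(1\le l\le N).
$$
Furthermore, $q_{n-1}$ vanishes on the interior grid, and so is a positive multiple of $v_*/w$. Comparison with $U_{l+1}=yU_l-U_{l-1}$ gives
$$
q_l=U_l+\sum_{k=1}^{l-1}(1-d_k)\,U_{l-1-k}\,q_{k-1}.
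$$
By induction, $q_0,\ldots,q_{n-1}$ are positive.

*Step 2: the eigenfunctions.* By Step 1 and comparison of leading coefficients, $T^{-1}(wU_l)=\lambda_{l+2}^{-1}wq_l$. In the basis $wU_0,\ldots,wU_N$, the matrix $(G_{kl})$ of $T^{-1}$ is therefore triangular with nonnegative entries. The coordinates $\zeta_k$ of $v_j$ satisfy $\zeta_{j-2}>0$ and
$$
(\lambda_j^{-1}-\lambda_{k+2}^{-1})\,\zeta_k=\sum_{l>k}G_{kl}\zeta_l\qquad(k<j-2).
$$
Downward induction shows that $v_j/w$ is positive.

*Step 3: domination.* Substitute $s=(1-r)^2/(4r)$, for which $(p+s)^{-1}=4r\sum_lr^lU_l$. By (A2), the coefficient of $U_l$ in $f/w$ is
$$
4\int_0^1r^l\,\frac{1-r}{1+r}\,dr\le\frac4{(l+1)(l+2)} .
$$
The same substitution shows that $h$ is positive. Thus every term in (A1), divided by $w$, is positive. Since $v_*h$ vanishes on the grid,
$$
\chi(T)f=\sum_j\chi(\lambda_j)\rho_jv_j+\chi(0)v_*h. \tag{A6}
$$
Each term of (A1) has been multiplied by a number in $[0,1]$, which proves (A5).

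Finally, $|wU_l|\le\frac14$ and $|(wU_l)'|\le l+1$. The variation over an interval of length $1/n$ is therefore at most $\sum_lb_l\min\{(l+1)/n,\frac12\}\le Cn^{-1}\log n$. ∎

## B Proof of Theorem 1

*Step 1: a mixture representation.* The function $h(x/n)$ is a mixture of the exponentials $e^{-tx}$, $t>0$. By (A6), we can therefore write
$$
r_m(x)\equiv\frac{e_m(x/n)}{x/n}=\int(1-\lambda_\omega)^m\,\Pi_\omega(x)\,\rho(d\omega)\qquad(m\ge0), \tag{B1}
$$
for a nonnegative measure $\rho$ that does not depend on $m$. The index $\omega$ is of two kinds:

- an integer $j$, with mass $\rho_j$;
- a continuous index $t$, with $\Pi_\omega(x)=e^{-tx}\Pi_*(x)$ and $\lambda_\omega=0$.

Put $\sigma_\omega=-\Pi_\omega'(0)$. This agrees with $\sigma_j$, and exceeds $\log n$ for continuous indices.

On $(0,1]$ each $\Pi_\omega$ is nonnegative and decreasing. Hence $r_m(x)$ is nonnegative there, and decreases in both $x$ and $m$. Because the $k$th zero of $\Pi_\omega$ is at least $k$, for $0<x\le\frac12$ both the ratios
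$$
\frac{\Pi_\omega(x)}{e^{-\sigma_\omega x}},\qquad\frac{-\Pi_\omega'(x)}{\sigma_\omega e^{-\sigma_\omega x}}\qquad\text{lie in }[e^{-2x^2},(1-x)^{-1}]. \tag{B2}
$$

Let $\nu$ be the image of $\sigma_\omega\,\rho(d\omega)$ under $\omega\mapsto\sigma_\omega$. Differentiate (B1) when $m=0$, in which case $r_0(x)=\log(n/x)$. Dominated convergence, using (B2), justifies this. We obtain
$$
\frac{1-x}x\le\int e^{-xt}\,\nu(dt)\le\frac{e^{2x^2}}x\qquad(0<x\le\tfrac12). \tag{B3}
$$
Therefore $\nu[0,A]\le CA$ for $A\ge2$. Write $\nu_A(\cdot)=A^{-1}\nu(A\,\cdot)$. By the continuity theorem for Laplace transforms, for each $y>0$,
$$
e^{-yt}\,\nu_A(dt)\to e^{-yt}\,dt\quad\text{weakly as }A\to\infty, \tag{B4}
$$
however $n$ varies.

*Step 2: iteration acts as a cut-off at $\sigma_\omega=\tau$.* Fix $\delta\in(0,1)$, and let $m$ and $n$ be large.

If $\sigma_\omega\le(1-\delta)\tau$, then $\omega$ is an integer $j$, and $u_j\le\frac12\log m$ by Lemma 2(b). Since $1-\lambda_j\le\sigma_j$, these indices contribute at most
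$$
(1-m^{-1/2})^{m-1}\,\nu[0,\tau]=o(1)
$$
to $r_m(x)$, for $x\le1$.

If $\sigma_\omega\ge(1+\delta)\tau$, we claim that
$$
1-(1-\lambda_\omega)^m\le e^{-\sigma_\omega}. \tag{B5}
$$
This is trivial for continuous indices. For an integer $j$, the bound $\sigma_j\le1+\log n$ forces $\tau=\log\log m$. Lemma 2(a) then gives
$$
m\lambda_j\le\exp(e^\tau+1-e^{\sigma_j-4})\le e^{-\sigma_j},
$$
which proves (B5).

Apply (B2) and (B4), with $A=\tau$, to (B1). For fixed $y>0$, every limit point of $r_m(y/\tau)$ lies between $\int_{1+\delta}^\infty t^{-1}e^{-yt}dt$ and $\int_{1-\delta}^\infty t^{-1}e^{-yt}dt$. Since $\delta$ is arbitrary,
$$
r_m(y/\tau)\to E_1(y). \tag{B6}
$$

*Step 3: uniformity for $p\le1/n$.* By (B2), (B3) and (B5), for $x\le\frac12$,
$$
0\le r_m'(x)-r_0'(x)\le2\nu[0,2\tau]+2\int e^{-t}\nu(dt)\le C\tau .
$$
Thus $r_m(y/\tau)+\log y$ has a uniformly bounded derivative for $0<y\le\tau/2$. So has $E_1(y)+\log y$, and therefore (B6) is uniform on each bounded interval $(0,y_0]$. On $[y_0,\tau]$ both sides of (B6) are nonnegative and decreasing, and $E_1(y_0)$ is small for large $y_0$. This proves the theorem for $p\le1/n$.

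*Step 4: the range $p>1/n$.* Here $E_1(n\tau p)\le E_1(\tau)\to0$, so we must show that $e_m(p)/p\to0$ uniformly. Write $e_m=w\sum_lb_lU_l$, as in Lemma 3.

Let $p_0=1/(n\tau^{1/2})=\sin^2(\theta_0/2)$. For every $l$,
$$
\int_0^{p_0}U_l\,dp=\frac{\sin^2\{(l+1)\theta_0/2\}}{l+1}\ge0,
$$
and the integral is at least $4\pi^{-2}(l+1)p_0$ when $l+1\le\pi/\theta_0$. Using Step 3 and $\int_0^\infty E_1=1$, we deduce that
$$
\sum_{l+1\le\pi/\theta_0}(l+1)b_l\le\frac C{p_0}\int_0^{p_0}\frac{e_m(p)}p\,dp\le\frac C{n\tau p_0}+o(1)=o(1).
$$
By (A5), the remaining $b_l$ have sum at most $4\theta_0/\pi\le4p_0^{1/2}$. Now $|U_l|\le l+1$ and $(1-p)|U_l|\le\frac12p^{-1/2}$. Hence, for $p>1/n$,
$$
|e_m(p)|/p\le o(1)+2(p_0/p)^{1/2}\le o(1)+2\tau^{-1/4}.
$$
The statement about bias follows from (3). ∎

## C Proof of Theorem 2

*Part (a).* Lemma 3 applies to $g_m/m$. Changing one observation therefore changes $\hat H_m$ by at most $Cmn^{-1}\log n$, and the Efron–Stein inequality gives the first bound.

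Lemma 3 also applies to every $T^rf$. Put $P^{(0)}=P$, and consider the martingale
$$
E\{H(P^{(k)})\mid P^{(r)}\}=\sum_i(T^{k-r}f)(P_i^{(r)})\qquad(0\le r\le k).
$$
By the same argument, each increment has variance at most $Cn^{-1}(\log n)^2$. Hence $\operatorname{var}\{H(P^{(k)})\}\le Ckn^{-1}(\log n)^2$. The absolute values of the coefficients in (2) sum to less than $2^m$, and $E(\tilde H_m-\hat H_m)^2\le\operatorname{var}(Z_m)/B$. This gives the second bound.

*Part (b).* Put $A=\log\log n$ and $x=\lceil\log n\rceil$. Let $\mathcal J$ be the set of $j$ for which
$$
(1+\delta/3)A\le\sigma_j\le(1+2\delta/3)A .
$$
No continuous index falls in this range for large $n$. So (B4) shows that $\sum_{j\in\mathcal J}\rho_j$ is bounded away from zero.

For $j\in\mathcal J$ and large $n$, Lemma 2(b) gives $u_j\le(\log n)^{1+\delta}\le\log m$. Hence $1-(1-\lambda_j)^m\ge\frac12$. Also
$$
\log\Pi_j(-x)\ge\frac x2\sum_{k\ge x}\frac1{x_{jk}}\ge\frac x2(\sigma_j-1-\log x)\ge\frac{\delta xA}7 .
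$$
Evaluate the polynomial
$$
Tg_m=\sum_j\{1-(1-\lambda_j)^m\}\rho_jv_j
$$
at $p=-x/n$. All terms have the same sign, so its absolute value there exceeds every power of $n$. On the other hand, the definition of $T$ gives
$$
|Tg_m(-x/n)|\le(1+2x/n)^n\max_i|g_m(i/n)|\le e^2n^2\max_i|g_m(i/n)| .
$$
Writing $\gamma_i=g_m(i/n)$, we conclude that $\max_i|\gamma_i|$ exceeds every power of $n$.

Let $i+j+k=n$, and take $P=(i,j,k,0,\ldots,0)/n$. The count vector $(i,j,k)$ is then the most probable one, and so has probability at least $(n+1)^{-2}$. Therefore
$$
|\gamma_i+\gamma_j+\gamma_k|\le K\equiv\log3+(n+1)R(\hat H_m).
$$
Now $\gamma_0=\gamma_n=0$. Comparing $(i,1,n-i-1)$ with $(i+1,0,n-i-1)$ gives $|\gamma_{i+1}-\gamma_i-\gamma_1|\le2K$, whence $|\gamma_i-i\gamma_1|\le2iK$. The case $i=n$ gives $|\gamma_1|\le2K$, so $\max_i|\gamma_i|\le4nK$. Part (b) follows. ∎

## D Proof of Theorem 3

We have $\psi'(y)=E_1(y)-e^{-y}$ and $\psi''(y)=e^{-y}(1-y^{-1})$. So $\psi$ is concave and increasing on $[0,y_*]$, where $y_*<1$, and decreasing thereafter. Thus $\psi\{\min(y,y_*)\}$ is a concave majorant of $\psi$. With $N=n\tau$, Jensen's inequality gives
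$$
\sum_ip_iE_1(Np_i)=N^{-1}\sum_i\psi(Np_i)\le\beta(S/N).
$$
If $N/S\le y_*$, the uniform distribution gives equality. Otherwise, giving mass $y_*/N$ to each of $S-1$ points attains the bound to within $\psi(y_*)/N$. By Theorem 1, as $m,n\to\infty$,
$$
\sup_P|E(\hat H_m)-H(P)|=\beta\{S/(n\tau)\}+o(1). \tag{D1}
$$
Together with Theorem 2(a), this proves part (b). It also shows, in part (a), that $R(\hat H_m)\to\beta(\kappa)$ when $m=\lfloor n^{1/4}\rfloor$.

It remains to prove that $\liminf R(\hat H_m)\ge\beta(\kappa)$ for every sequence $m=m(n)$, when $\kappa>0$. Passing to a subsequence, we may assume one of three cases.

1. For some $\delta>0$, $\log m\ge(\log n)^{1+\delta}$. The risk diverges, by Theorem 2(b).
2. Both $m\to\infty$ and $\tau\le\{1+o(1)\}\log\log n$. The claim follows from (D1), since $\beta$ is continuous and increasing.
3. The sequence $m$ is bounded. Eventually $S\ge n$, and at the uniform distribution the absolute bias is $r_m(n/S)\ge r_{\lfloor\log n\rfloor}(n/S)$. This diverges by Theorem 1, because $n(\log\log\log n)/S\to0$. ∎

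## E Proof of Theorem 4

*Step 1: the coefficients.* The residues of $W(s)/s$ sum to zero and $W(0)=1$, so $\sum_jc_j=1$. For $k\ne j$ we have $1\le|1-s_j/s_k|^{-1}\le2J/|k-j|$. Also $\Lambda_i'(0)\ge L/2\ge1$. Hence
$$
\sum_j|c_j|\le2^7\sum_{j=1}^J\frac{(2J)^{J-1}}{(j-1)!\,(J-j)!}\le2^7(4e)^J\le2^7n^{\epsilon/2}. \tag{E1}
$$

Extend the data to an infinite sample. Let $P_t$ be the weighted distribution of its first $M(t)$ members, with $P_t=P$ if $M(t)=0$. Since $n/4\le t_j\le n/2$, we have $P_j^\dagger=P_{t_j}$ for all $j$, except on an event whose probability is exponentially small in $n$. By (5) with $\eta=1$, the oscillation of $F$ is at most $2D$. It therefore suffices to study $\sum_jc_jF(P_{t_j})$.

*Step 2: variance.* The pairs $(X_i,\xi_i)$ with $i\le M(t)$ form a Poisson process of total intensity $t$. The Poincaré inequality for Poisson processes bounds the variance of a functional by $t$ times the mean squared effect of adding one independent point (Last and Penrose, 2017, Chap. 18).

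Given $M=M(t)$, the relative weight $\eta$ of the added point has second moment $2/\{(M+1)(M+2)\}$. So $E(\eta^2)\le2/t^2$. Also $\eta^2\log^2(e/\eta)\le(\eta^2+n^{-2})\log^2(en)$. Condition (5) now gives
$$
\operatorname{var}\{F(P_{t_j})\}\le CD^2n^{-1}(\log n)^2 .
$$
By (E1), the standard deviation of the combination is at most $C_\epsilon Dn^{\epsilon-1/2}$.

*Step 3: analytic continuation in the sample size.* Fix one term $\varphi\{P(A)\}$ in (4), and put $p=P(A)$. Take $\alpha,\gamma,c$ satisfying (7), and let $\Delta(q)=\varphi(q)-\varphi(p)-c(q-p)$.

Given $M(t)=M\ge1$, the variable $P_t(A)$ has mean $p$ and variance $2p(1-p)/(M+1)$. Hence
$$
b(t)\equiv E\varphi\{P_t(A)\}-\varphi(p)=E\Delta\{P_t(A)\},\qquad 
E|\Delta\{P_t(A)\}|\le\alpha+2\gamma p/t .
$$
Now $P_t(A)=Z/(Z+Z')$, with $0/0$ read as $p$, where $tZ$ and $tZ'$ are the total weights in $A$ and in its complement. These variables are independent. The law of $Z$ has an atom $e^{-tp}$ at zero and, for $z>0$, the density
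$$
t^2pe^{-t(p+z)}\sum_{k\ge0}\frac{(t^2pz)^k}{k!\,(k+1)!}
=\frac{2t^2p}\pi\int_{-1}^1(1-v^2)^{1/2}e^{-t\{p+z-2v(pz)^{1/2}\}}\,dv .
$$
The law of $Z'$ is the same, with $1-p$ in place of $p$.

These expressions are analytic in $t$. When $\operatorname{Re}t>0$, their moduli are at most $(|t|/\operatorname{Re}t)^2$ times their values at $\operatorname{Re}t$. By the theorems of Fubini and Morera, $b$ extends analytically to that half-plane, and
$$
|b(t)|\le\Big(\frac{|t|}{\operatorname{Re}t}\Big)^4\Big(\alpha+\frac{2\gamma p}{\operatorname{Re}t}\Big). \tag{E2}
$$

*Step 4: bias.* In the half-plane $\operatorname{Re}s\ge1/L$, as $|s|\to\infty$, we have $b\{n/(2s)\}=O(|s|^6)$ and $W(s)/s=O(|s|^{-8-L})$. Closing the contour to the right gives
$$
\sum_jc_jb(t_j)=\frac1{2\pi i}\int_{\operatorname{Re}s=1/L}b\Big(\frac n{2s}\Big)\,W(s)\,\frac{ds}s .
$$
On this line $|\Lambda_i(s)|\le(1-L^{-1})^{-L}\le4$, so $|W(s)|\le C(L|s|)^{-7}$. By (E2),
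$$
|b\{n/(2s)\}|\le4(L|s|)^6\{\alpha+\gamma p/(nL)\}.
$$
The integral of $L^{-1}|s|^{-2}$ along the line equals $\pi$. Therefore
$$
\Big|\sum_jc_jb(t_j)\Big|\le C\{\alpha+\gamma p/(nL)\}.
$$
Take the infimum over $\alpha$ and $\gamma$, sum over the terms in (4), and use $L\ge\epsilon(\log n)/80$. Together with Step 2, this proves the theorem. ∎
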